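\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{splemma}[theorem]{Splitting Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathfrak F}
\newcommand{\CC}{\mathfrak C}
\newcommand{\XX}{\mathfrak X}
\newcommand{\arr}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newenvironment{proof}[1][Proof]
 {\par\noindent{\bf #1.}\ }{\hfill$\square$\par\bigskip}

\begin{document}

\title{{\sc COTORSION THEORIES WITHOUT TRANSFINITE CHAINS}
\footnotetext{AMS subject classification: 16E30, 18G25, 20K35, 20K40\\
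Key words and phrases: cotorsion theories, enough projectives,
enough injectives, initial objects, splitters}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"obel and Shelah proved that a cotorsion theory cogenerated by a set of
finite-rank-free-by-1 groups has enough projectives and enough injectives.
Eklof and Trlifaj extended this to any set of modules over any ring. We give
a short proof of the general statement which needs no chain of modules and no
transfinite induction. The approximating module is the smallest submodule of a
product that is closed under certain choice functions. The relevant extensions
of it split because an endomorphism respecting these functions must be the
identity.
\end{abstract}

\section{Introduction}

When Salce \cite{Sa} introduced cotorsion theories, he asked whether those
cogenerated by a subgroup of $\Q$ have enough projectives and enough
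injectives. The answer came twenty years later from the work of G\"obel and
Shelah on splitters, the groups $G$ with $\Ext(G,G)=0$. By their
\cite[Main Theorem 6.1]{GS} it is positive for the cotorsion theory
$(\FF,\CC)$ cogenerated by any set of finite-rank-free-by-1 groups; such
groups are extensions of a free group of finite rank by a torsion-free group
of rank one. Eklof and Trlifaj \cite[Theorem 10]{ET} shortened the proof and
removed all restrictions on the modules and on the ring. We shall prove the
theorem in this generality (Main Theorem \ref{main}).

\medskip

The proof in \cite{ET}, a form of Quillen's small object argument, has become
the standard one; see \cite{GT,SS}. It builds a transfinite chain of pushouts,
shows by a cofinality argument that the union lies in $\CC$, and shows by a
second transfinite induction, Eklof's lemma, that the quotient by the first
term lies in $\FF$. A lemma of Salce then converts one kind of approximation
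into the other.

\medskip

We retain only Salce's step. A module belongs to $\CC$ when certain
homomorphisms into it can be extended. Given an epimorphism $M\to G$ with
kernel in $\CC$, choose once and for all an extension of each such
homomorphism into the kernel, and a preimage of each element of $G$. We call
the result a {\it marked module} over $G$, and we require morphisms to respect
the choices. Everything rests on the following statement, whose proof involves
no homological algebra.

\medskip\noindent
{\bf Splitting Lemma \ref{split}} {\it There is a marked module $F$ over $G$
such that every morphism $H\to F$ of marked modules has a right inverse.}

\medskip

The module $F$ is obtained from one product and one intersection; a count
ensures that the product can be taken over a set. Any extension of $F$ with
kernel in $\CC$ can be marked (Lemma \ref{lift}) and therefore splits. So
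$F\in\FF$, and $F\to G$ is the required approximation. The splitting map is
just a coordinate projection, and there are no partial splittings to extend
and glue. The longer proof does give additional information that ours does
not, namely a filtration of the approximating module. This is not part of the
theorem.

\medskip

The ingredients have a history. Treating chosen liftings as algebraic
structure is the idea behind Garner's version \cite{Ga} of the small object
argument; compare the algebraic injectives in \cite{Bo}. The closest
antecedent of our argument is the Beck theorem of Bourke and Garner
\cite[Section 3]{BG}, which derives a weak factorization system from free
algebras and a law for composing algebras. Lemma \ref{lift} is a
module-theoretic form of this law. Garner constructs the free algebras by
transfinite colimits, Swan \cite{Sw} uses well-founded trees and quotients, and
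van den Berg \cite{vdB} uses chains indexed by constructive ordinals. Henry
\cite[Appendix C]{He} points out the kinship between the small object argument
and adjoint functor theorems. Our Splitting Lemma is proved by Freyd's argument
for the existence of an initial object \cite[V.6]{ML}, and the bound in Lemma
\ref{count} is of a kind familiar from infinitary universal algebra \cite{Sl}.
What is offered here is the combination of these ideas into a direct,
elementary proof of the theorem. None of the works just mentioned is needed to
read it.

\medskip

Section 2 fixes notation, and the proof occupies Sections 3 and 4. Section 5
adds two notes on splitters which the proof does not use.

\section{Cotorsion theories: definitions and standard facts}

Let $R$ be any ring with $1$. Modules are left $R$-modules, maps are written on
the left, and $\Ext$ means $\Ext^1_R$. We work in ZFC. For a class $\XX$ of
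modules put
\begin{align*}
\XX^\perp&=\{Y:\Ext(X,Y)=0\text{ for all }X\in\XX\},\\
{}^\perp\XX&=\{Y:\Ext(Y,X)=0\text{ for all }X\in\XX\}.
\end{align*}
Let $\Phi$ be a set of modules. The cotorsion theory {\bf cogenerated} by
$\Phi$ is the pair $(\FF,\CC)$ with $\CC=\Phi^\perp$ and $\FF={}^\perp\CC$.
(This is the terminology of \cite{GS}; many authors now say `generated'.) It
has {\bf enough projectives}, respectively {\bf enough injectives}, if every
module $G$ occurs in an exact sequence
$$0\to C\to F\to G\to0,\qquad\text{respectively}\qquad 0\to G\to C\to F\to0,$$
with $C\in\CC$ and $F\in\FF$. Both classes are closed under extensions and
summands, and $\CC$ contains the injective modules.

Write the direct sum of the members of $\Phi$ as $P/K$ with $P$ free. Then
$Y\in\CC$ if and only if $\Ext(P/K,Y)=0$. As this group is the cokernel of the
restriction map $\Hom(P,Y)\to\Hom(K,Y)$, we have
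\begin{equation}\label{crit}
Y\in\CC\iff\text{every homomorphism $K\to Y$ extends to $P$.}
\end{equation}

\section{The Splitting Lemma}

Keep $K\subseteq P$ as above and fix a module $G$.

\begin{definition}\label{marked}
A {\bf marked module} over $G$ is a module $M$ together with a homomorphism
$\pi:M\to G$, whose kernel is denoted by $M_0$, and two maps of sets
$$t:G\to M,\qquad s:\Hom(K,M_0)\to\Hom(P,M_0)$$
such that $\pi t=\id_G$ and $s(f)|_K=f$ for all $f$. A {\bf morphism}
$u:M\to N$ of marked modules is a homomorphism with
$$\pi u=\pi,\qquad ut=t,\qquad u\,s(f)=s(uf)\quad(f\in\Hom(K,M_0)).$$
A submodule $U$ of $M$ is {\bf closed} if $t(G)\subseteq U$ and
$s(f)(P)\subseteq U$ for every $f\in\Hom(K,M_0)$ with $f(K)\subseteq U$.
\end{definition}

We use the same letters $\pi,t,s$ for all marked modules, and stress that $t$
and $s$ need not be additive. The existence of $t$ says that $\pi$ is onto,
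and by (\ref{crit}) the existence of $s$ says that $M_0\in\CC$. An
intersection of closed submodules is closed. A closed submodule is marked by
restriction, and its inclusion is a morphism.

\begin{lemma}\label{lift}
Let $M$ be marked and let $u:H\to M$ be an epimorphism of modules with kernel
$Y\in\CC$. Then $H$ can be marked so that $u$ is a morphism.
\end{lemma}

\begin{proof}
Map $H$ to $G$ by $\pi u$, so that $H_0=u^{-1}(M_0)$. For $t(g)\in H$ choose
any preimage of $t(g)\in M$. Given $f:K\to H_0$, use the freeness of $P$ to
choose $h:P\to H_0$ with $uh=s(uf)$. Then $f-h|_K$ takes values in $Y$, so by
(\ref{crit}) it extends to some $d:P\to Y$. Put $s(f)=h+d$. This map extends
$f$, and $u\,s(f)=uh=s(uf)$.
\end{proof}

Now fix an infinite cardinal $\kappa\ge|R|,|P|,|G|$.

\begin{lemma}\label{count}
Every marked module $M$ has a closed submodule of cardinality at most
$2^\kappa$.
\end{lemma}

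\begin{proof}
The closed submodules are the subsets closed under the following operations:
the constants $t(g)$ for $g\in G$, the maps $(x,y)\mapsto x+ry$ for $r\in R$,
and the partially defined maps $(f(k))_{k\in K}\mapsto s(f)(p)$ for $p\in P$.
These are at most $\kappa$ operations, each with at most $\kappa$ arguments.

Take $\kappa$ unknowns, one of them called $z_0$, and consider systems of at
most $\kappa$ equations $z=\omega((z_i)_i)$, where $z$ and the $z_i$ are
unknowns and $\omega$ is one of the operations. There are at most
$(\kappa\cdot\kappa\cdot\kappa^\kappa)^\kappa=2^\kappa$ systems. Say that a
system {\it defines} $x\in M$ if it is solvable in $M$ and $z_0=x$ in every
solution. A system defines at most one element, so the set $U$ of all elements
defined by some system has cardinality at most $2^\kappa$.

To see that $U$ is closed, let $x=\omega((x_i)_i)$ with all $x_i\in U$, and
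choose a defining system for each $x_i$. As $\kappa\cdot\kappa=\kappa$, we can
rename the unknowns so that these systems use disjoint sets of unknowns, none
containing $z_0$. Let $w_i$ be the new name of $z_0$ in the $i$-th system. The
union of the systems, together with the equation $z_0=\omega((w_i)_i)$,
defines $x$.
\end{proof}

\begin{splemma}\label{split}
There is a marked module $F$ over $G$ such that every morphism $u:H\to F$ of
marked modules has a right inverse.
\end{splemma}

\begin{proof}
Choose a set $\{M^i:i\in I\}$ of representatives for the isomorphism classes of
marked modules of cardinality at most $2^\kappa$, and form their product over
$G$,
$$M=\Big\{(g,(m_i))\in G\times\prod_{i\in I}M^i:\ \pi(m_i)=g
\text{ for all }i\Big\}.$$
Let $\pi:M\to G$ be the first projection, so that $M_0=\prod_i M^i_0$, and
define $t$ and $s$ coordinatewise:
$$t(g)=(g,(t(g))_i),\qquad s((f_i)_i)=(s(f_i))_i.$$
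Then $M$ is marked and the projections $M\to M^i$ are morphisms. Let $F$ be
the intersection of all closed submodules of $M$.

Suppose that $u:H\to F$ is a morphism. By Lemma \ref{count} some $M^i$ is
isomorphic to a closed submodule of $H$, which gives a morphism
$$v:F\subseteq M\arr M^i\arr H.$$
Thus $e=uv$ is a morphism $F\to F$. Its fixed points form a submodule $U$
containing $t(G)$. If $f:K\to M_0$ has image in $U$, then $f$ maps into $F_0$
and
$$e\,s(f)=s(ef)=s(f),$$
so $s(f)$ has image in $U$ as well. Hence $U$ is closed in $M$. Therefore
$U=F$, that is, $uv=\id_F$.
\end{proof}

\section{Enough projectives and enough injectives}

\begin{mtheorem}\label{main}
Over any ring, the cotorsion theory $(\FF,\CC)$ cogenerated by a set $\Phi$ of
modules has enough projectives and enough injectives.
\end{mtheorem}

For $R=\Z$ and a set $\Phi$ of finite-rank-free-by-1 groups this is
\cite[Main Theorem 6.1]{GS}. Taking for $\Phi$ a single subgroup of $\Q$, the
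set of all localizations $\Z_{(p)}$, or the set of all rings $\Z[1/p]$, we
recover the answer to Salce's question and its two variants in \cite{GS}.

\begin{corollary}
There are enough projectives and enough injectives in each rational cotorsion
theory, in the quasi cotorsion theory and in the locally cotorsion theory.
\end{corollary}

\begin{proof}[Proof of Main Theorem \ref{main}]
Given $G$, let $F$ be the marked module of the Splitting Lemma. Then
\begin{equation}\label{approx}
0\arr F_0\arr F\overset{\pi}{\arr}G\arr0
\end{equation}
is exact and $F_0\in\CC$. In any exact sequence $0\to Y\to H\to F\to0$ with
$Y\in\CC$, Lemma \ref{lift} turns $H\to F$ into a morphism of marked modules,
so the sequence splits. Hence $F\in\FF$, and there are enough projectives.

For the injectives we use Salce's pullback \cite{Sa}. Embed a given module $A$
in an injective module $E$, take (\ref{approx}) for $G=E/A$, and put
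$$C=\{(y,x)\in E\oplus F:\ y+A=\pi(x)\}.$$
The two projections give exact sequences
$$0\to F_0\to C\to E\to0\qquad\text{and}\qquad0\to A\to C\to F\to0.$$
The first shows that $C\in\CC$, so the second is the required sequence.
\end{proof}

\section{Two notes on splitters}

Here $R=\Z$. Answering a question of Schultz \cite{Sch}, G\"obel and Shelah
found torsion-free splitters other than the obvious ones; see also
\cite[Section 3]{ET}. The existence of such groups follows from Main Theorem
\ref{main} without any use of filtrations. We need the classical fact that a
non-zero torsion-free cotorsion group contains $\Q$ or a group $J_p$ of
$p$-adic integers \cite[\S\S\,40, 54]{Fu}.

\begin{corollary}
There is a torsion-free splitter which is neither cotorsion nor free over a
subring of $\Q$.
\end{corollary}

\begin{proof}
Let $(\FF,\CC)$ be cogenerated by $\langle1/p:p\text{ prime}\rangle\subseteq\Q$.
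This group has generators $x,y_p$ and independent relations $py_p-x$. By
(\ref{crit}), a group $Y$ lies in $\CC$ exactly when $Y\to\prod_pY/pY$ is onto.
So $\Z\notin\CC$, while $\Z_{(q)}\in\CC$ for every prime $q$.

Take $0\to\Z\to C\to F\to0$ with $C\in\CC$ and $F\in\FF$. Then
$C\in\FF\cap\CC$, so $C$ is a non-zero splitter. It is not a free group, since
$\Z\notin\CC$. Every subgroup $B$ of $C$ inherits the property
$\Ext(B,\Z_{(q)})=0$, whereas
$$\Ext(\Z/q\Z,\Z_{(q)})\cong\Z/q\Z,\qquad
\Ext(\Z[1/q],\Z_{(q)})\cong J_q/\Z_{(q)}.$$
Hence $C$ is torsion-free and contains no copy of any $\Z[1/q]$. In particular
it is not a module over a subring of $\Q$ other than $\Z$. Nor does it contain
$\Q$ or any $J_p$, so it is not cotorsion.
\end{proof}

Separately from its Main Theorem, \cite{GS} asserts that every ring with free
additive group is the endomorphism ring of a torsion-free splitter (see the
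abstract and the Example in Section 5 of the arXiv version). We make no such
claim, because it cannot hold in that generality.

\begin{observation}
If $G$ is a torsion-free splitter and $p$ is a prime, then
$\End G/p\End G\cong\End(G/pG)$ as rings. In particular
$\End G\not\cong\Z\times\Z$.
\end{observation}

\begin{proof}
Apply $\Hom(G,-)$ to $0\to G\overset{p}{\to}G\to G/pG\to0$. Since
$\Ext(G,G)=0$, the natural ring homomorphism
$\End G\to\Hom(G,G/pG)=\End(G/pG)$ is onto with kernel $p\End G$. The
endomorphism ring of a vector space is zero, a field or non-commutative, so it
is never $\Z/p\Z\times\Z/p\Z$.
\end{proof}

\end{document}
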